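# All generalized Feng–Rao distances of Arf semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farrán, García-Sánchez and Heredia computed the second Feng–Rao distance of an Arf numerical semigroup. We determine the $r$-th Feng–Rao distance for every $r$ and every argument, by a recurrence that characterizes Arf semigroups. The whole table of distances can be computed in time polynomial in the conductor. For the larger class of semigroups of maximal embedding dimension, the problem is NP-hard. For the Garcia–Stichtenoth tower we find the order of magnitude of all Feng–Rao distances beyond the conductor. In particular, over a fixed field, the $r$-th Feng–Rao number in genus $g$ has order $g^{1/3}r^{2/3}$ for $2\le r\le g$.

## 1. Introduction

Let $\Gamma=\{0=\rho_0<\rho_1<\cdots\}\ne\mathbb N$ be a numerical semigroup, with set of gaps $G$, genus $g=|G|$ and conductor $c$. Put $e_j=\rho_{j+1}-\rho_j$. The semigroup is *Arf* if $b+d-a\in\Gamma$ whenever $a,b,d\in\Gamma$ and $b,d\ge a$. All intervals below are intervals of integers.

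For $A\subseteq\Gamma$, let $D(A)=\Gamma\cap(A-\Gamma)$ be its set of divisors. The *$r$-th Feng–Rao distance* is
$$\delta^r(m)=\delta^r_\Gamma(m)=\min\{|D(A)|: A\subseteq\Gamma\cap[m,\infty),\ |A|=r\}.$$
When $\Gamma$ is a Weierstrass semigroup, $\delta^r(m+1)$ is a lower bound for the $r$-th generalized Hamming weight of the dual one-point code $C_m$ [HP]. Farrán and Munuera [FM] proved that
$$\delta^r(m)=m+1-2g+E_r\qquad(m\ge 2c-1)$$
for a constant $E_r=E_r(\Gamma)$, the *$r$-th Feng–Rao number*.

### Previous results

For Arf semigroups, Campillo, Farrán and Munuera [CFM] computed $\delta^1$. Farrán and García-Sánchez [FG] computed $E_2$ for the subclass of inductive semigroups.

Farrán, García-Sánchez and Heredia [FGH] proved $E_2=\min_j(e_j+j)$ for all Arf semigroups and determined $\delta^2$ recursively. For $\Gamma'=\{0\}\cup(a+\Gamma)$, with $0\neq a\in\Gamma$, and for $m\ge c$, their main step is
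$$\delta^2_{\Gamma'}(m+2a)=\delta^2_\Gamma(m)+\begin{cases}2&\text{if }a=\rho_1\text{ and }\delta^1_\Gamma(m+a)=\delta^2_\Gamma(m),\\3&\text{otherwise.}\end{cases}$$
For general $r$, they give a finite search through $r$-tuples.

All Feng–Rao numbers are known for semigroups generated by an interval [DFGL1] or by two elements [DFGL2]. In general, $r\le E_r\le\rho_{r-1}$ for $r\ge2$ [FM]. Bras-Amorós, Lee and Vico-Oton [BLV] improved the lower bound and applied it to the Garcia–Stichtenoth tower, but their bound never exceeds $2(r-1)$. Relative versions of the distances are studied in [GMMRL] and, with emphasis on $C_{ab}$ curves, in [CGLMS]. I know of no earlier determination of $\delta^r$ or $E_r$ on the class of Arf semigroups for any $r\ge3$.

### New results

Let $X=\{x_1<\dots<x_N\}$ and $S=\{s_1>\dots>s_M\}$ be finite sets of integers. Note that the two orders are opposite. Define
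$$F_{i,j}(u,t)=\sum_{A\subseteq\{x_1,\dots,x_i\}}u^{|A|}\,t^{|\{s_1,\dots,s_j\}\cap(A-\Gamma)|},$$
so that $F_{i,0}=(1+u)^i$ and $F_{0,j}=1$.

**Theorem 1.** *If $\Gamma$ is Arf, then for $i,j\ge1$*
$$F_{i,j}=\begin{cases}F_{i-1,j}+t\,(F_{i,j-1}-F_{i-1,j-1})&\text{if }x_i-s_j\in\Gamma,\\[2pt] F_{i-1,j}\,F_{i,j-1}\,/\,F_{i-1,j-1}&\text{if }x_i-s_j\notin\Gamma.\end{cases}\tag{1}$$
*Given $m\ge0$ and $R\ge1$, take*
$$W=\max(m,c)+c+R-1,\qquad X=\Gamma\cap[m,W],\qquad S=\Gamma\cap[0,W].\tag{2}$$
*Then for every $1\le r\le R$, the distance $\delta^r(m)$ is the least exponent of $t$ in the coefficient of $u^r$ in $F_{N,M}$.*

*Conversely, a numerical semigroup that satisfies (1) for all $X$ and $S$ is Arf.*

**Theorem 2.** *Let $\Gamma$ be Arf. For any $X$ and $S$, the numbers*
$$\min\{|S\cap(A-\Gamma)|:A\subseteq X,\ |A|=r\}\qquad(0\le r\le N)$$
*can all be computed with $O(N^2M(N+M))$ integer operations. Consequently, $O(c^4)$ operations determine $\delta^r(m)$ for a given $m$ and all $r$, and $O(c^5)$ operations determine it for all $m$ and all $r$.*

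Since $X$ and $S$ are arbitrary, this also covers relative distances, where $A$ is confined to a prescribed finite set. Changing signs covers minima of $|S\cap(A+\Gamma)|$. The running time is polynomial in $c$, not in $\log c$, and for $r=2$ the recursion of [FGH] is faster.

For the next result, define for $v\ge1$
$$h(v)=\min\{j:\rho_j+v\in\Gamma\}.$$
For $Y=\{y_1<\dots<y_r\}\subset\mathbb Z$, put
$$h_i(Y)=\min_{l>i}h(y_l-y_i),\qquad w(Y)=\sum_{i<r}h_i(Y).$$

**Theorem 3.**

(a) *Let $\Gamma$ be any numerical semigroup, let $a\in\Gamma$ satisfy $a>\rho_{r-1}$, and put $\Gamma'=\{0\}\cup(a+\Gamma)$. Then*
$$\delta^r_{\Gamma'}(m+2a)=\delta^r_\Gamma(m)+r+1\quad(m\ge c),\qquad E_r(\Gamma')=E_r(\Gamma)+r-1.$$

(b) *If $\Gamma$ is Arf, then $E_r=\min_{|Y|=r}\big(y_r-y_1+w(Y)\big)$. In particular,*
$$E_3=\min_{2\le v\le2\rho_1}\big(v+h(v)+\lambda(v)\big),\qquad\text{where }\lambda(v)=\min\{j:e_j<v\}.$$

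The Weierstrass semigroups of the Garcia–Stichtenoth tower over $\mathbb F_{q^2}$ are given [PST] by $\Gamma_1=\mathbb N$ and
$$\Gamma_n=q\Gamma_{n-1}\cup[\,q^n-q^{\lceil n/2\rceil},\infty).$$
They are Arf [CFM]. For $n\ge2$, the genus of $\Gamma_n$ lies between $q^n/4$ and $q^n$.

**Theorem 4.** *Let $\Gamma=\Gamma_n$ with $n\ge2$.*

(a) *For $2\le r\le q^n+1$,*
$$q^{(n-1)/3}(r-1)^{2/3}\le E_r\le3\,q^{(n+2)/3}(r-1)^{2/3}.$$

(b) *For all $r\ge1$ and $m\ge c$, with $k=|\Gamma\cap[0,m-c]|$,*
$$\delta^r(m)\asymp k+r+\min\{r\sqrt k,\ q^{n/3}r^{2/3}\}.$$
*The implied constants depend only on $q$.*

Arf semigroups have maximal embedding dimension. Unless P = NP, Theorem 2 does not extend to that larger class.

**Theorem 5.** *Given the list of gaps of $\Gamma$ and integers $r,z$, deciding whether $E_r(\Gamma)\le z$ is NP-complete, even for semigroups of maximal embedding dimension. Hence computing $\delta^r(m)$ is NP-hard for this class.*

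### Method and credit

The key observation is that the Arf axiom says exactly that the matrix $[\,x-s\in\Gamma\,]$ has no submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, when $x$ increases and $s$ decreases. This is the classical ordering condition for totally balanced matrices [HKS].

Polynomial-time counting algorithms for such structures are due to Brault-Baron, Capelli and Mengel [BCM], Capelli [Cap], and Heinrich and Müller [HM]. Once the observation is made, polynomial-time solvability can also be deduced from their work. The recursion on connected components in Section 4 follows the idea of [Cap]. Our proofs are direct and do not use those results.

## 2. Reductions valid for every semigroup

For an $r$-set $A\subseteq\Gamma\cap[m,\infty)$, let $A^*$ consist of the $r$ smallest elements of $D(A)\cap[m,\infty)$. A divisor of a divisor is a divisor, so
$$D(A^*)\subseteq\big(D(A)\cap[0,m)\big)\cup A^*\subseteq D(A).\tag{3}$$
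For a finite nonempty $A\subset\mathbb Z$, let $b(A)$ be the number of translates of $A$ contained in $G$. Put $\beta_r=\max_{|A|=r}b(A)$. The following lemma is a variant of reductions in [FM] and [FGH].

**Lemma 6.**

(a) *With the notation (2) and $r\le R$, the minimum defining $\delta^r(m)$ is attained by a subset of $X$.*

(b) *If $m\ge2c-1$, then $\delta^r(m)=m-g+r-\beta_r$. Thus $E_r=g+r-1-\beta_r$.*

(c) *If $r>g$, then $\delta^r(m)=r+|\Gamma\cap[0,m)|$ for all $m\geq 0$, and $E_r=g+r-1$.*

*Proof.* (a) Put $m'=\max(m,c)$. If $A$ has an element larger than $W$, then $A'=[m',m'+r-1]$ is contained in $D(A)$. Hence $D(A')\subseteq D(A)$, and $A'\subseteq X$.

(b) Let $a=\min A\ge2c-1$. The set $A-\Gamma$ contains every gap. An integer $s<a$ lies outside $A-\Gamma$ exactly when $A-s\subseteq G$. Every $s$ with $A-s\subseteq G$ lies in $[0,a)$. Therefore
$$|D(A)\cap[0,a)|=a-b(A)-g.\tag{4}$$
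Since $A\subseteq D(A)$, this gives $\delta^r(m)\ge m-\beta_r-g+r$. For equality, choose $A$ with $\min A=m$ and $b(A)=\beta_r$, and apply (3) and (4).

(c) If $s\in\Gamma$ and $s<m$, then $A-s$ consists of more than $g$ positive integers, so it meets $\Gamma$. Thus $D(A)\supseteq A\cup(\Gamma\cap[0,m))$. Equality holds when $A$ consists of the first $r$ elements of $\Gamma\cap[m,\infty)$. Finally, $\beta_r=0$. ∎

## 3. Proof of Theorem 1

Let $\Gamma$ be Arf. Form the bipartite graph with *rows* $x_1,\dots,x_N$ and *columns* $s_1,\dots,s_M$, in which $xs$ is an edge when $x-s\in\Gamma$. The words *earlier*, *later* and *last* refer to indices. Let $H_{i,j}$ be the subgraph induced by the first $i$ rows and the first $j$ columns. The graph has the following property.

> $(\ast)$ If $x'$ is later than $x$, $s'$ is later than $s$, and $xs$, $x's$, $xs'$ are edges, then $x's'$ is an edge.

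Indeed, $x'-s$ and $x-s'$ both exceed $x-s$. The Arf property therefore gives
$$x'-s'=(x'-s)+(x-s')-(x-s)\in\Gamma.$$

**Lemma 7.**

(a) *Let $v_0v_1\cdots v_l$ be an induced path with $v_2$ earlier than $v_0$. Then $v_{p+2}$ is earlier than $v_p$ for all $0\le p\le l-2$.*

(b) *In a connected induced subgraph with at least one edge, the last row and the last column are adjacent.*

*Proof.* (a) Suppose that $v_{p+2}$ is earlier than $v_p$, but $v_{p+3}$ is later than $v_{p+1}$. Applying $(\ast)$ to the edge $v_{p+1}v_{p+2}$ shows that $v_pv_{p+3}$ is an edge. This is impossible in an induced path, so the claim follows by induction.

(b) Take a shortest path $v_0\cdots v_l$ in the subgraph from its last row to its last column. This path is induced and $l$ is odd. If $l\ge3$, then $v_2$ is earlier than $v_0$. By (a), $v_l$ is then earlier than $v_{l-2}$, a contradiction. ∎

*The recurrence.* The difference $F_{i,j}-F_{i-1,j}$ is the part of the defining sum in which $x_i\in A$. If $x_i-s_j\in\Gamma$, each such $A$ has $s_j\in A-\Gamma$. So this difference equals $t(F_{i,j-1}-F_{i-1,j-1})$.

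Now suppose $x_i-s_j\notin\Gamma$. For an induced subgraph $H$, put $F(H)=\sum_Au^{|A|}t^{n_H(A)}$. Here $A$ runs over the sets of rows of $H$, and $n_H(A)$ counts the columns of $H$ with a neighbour in $A$. Then $F(H_{i,j})=F_{i,j}$, and $F$ is multiplicative over connected components.

By Lemma 7(b), $x_i$ and $s_j$ lie in different components of $H_{i,j}$. Let $H'$ be the component of $x_i$, and let $H''$ be the rest of $H_{i,j}$. Both $F_{i,j}F_{i-1,j-1}$ and $F_{i-1,j}F_{i,j-1}$ equal
$$F(H')\,F(H'-x_i)\,F(H'')\,F(H''-s_j).$$
Since $F_{i-1,j-1}$ has constant term $1$, it is nonzero, and (1) follows.

*The distances.* With the choice (2), we have $S\cap(A-\Gamma)=D(A)$ for all $A\subseteq X$. Now apply Lemma 6(a).

*The converse.* If $\Gamma$ is not Arf, there are $a<b\le d$ in $\Gamma$ with $b+d-a\notin\Gamma$. Take $X=\{a<b\}$ and $S=\{0>a-d\}$. Then $x_2-s_2\notin\Gamma$, and
$$F_{1,1}=1+ut,\qquad F_{1,2}=1+ut^2,$$
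$$F_{2,1}=1+2ut+u^2t,\qquad F_{2,2}=1+u(t+t^2)+u^2t^2.$$
The coefficient of $u^2$ is $2t^2+t^3$ in $F_{1,1}F_{2,2}$, but $t+2t^3$ in $F_{1,2}F_{2,1}$. So (1) fails. ∎

**Example.** Take $\Gamma=\{0,4\}\cup[8,\infty)$, $X=\{12,13,16\}$ and $S=\{16,13,12,9,8,4,0\}$. The recurrence gives
$$F_{3,7}=1+u(2t^4+t^5)+u^2(t^5+t^6+t^7)+u^3t^7.$$
The term $u^2t^5$ comes from $\{12,16\}$, which attains the value $\delta^2(12)=5$ found in [FGH].

## 4. Proof of Theorem 2

We keep the graph of Section 3. For an induced subgraph $H$, put $f_H(r)=\min_{|A|=r}n_H(A)$, with value $\infty$ if there is no such $A$. If $H$ is a disjoint union of $H'$ and $H''$ with no edges between them, then
$$f_H(r)=\min_{r'+r''=r}\big(f_{H'}(r')+f_{H''}(r'')\big).\tag{5}$$

For each edge $x_is_j$, let $K_{i,j}$ be the component of $H_{i,j}$ that contains it. Write $K=K_{i,j}$, and let $K^\circ$ be obtained from $K$ by deleting $x_i$ and all its neighbours. Distinguishing whether $x_i\in A$ gives
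$$f_K(r)=\min\{f_{K-x_i}(r),\ \deg_K(x_i)+f_{K^\circ}(r-1)\}.\tag{6}$$
The next lemma shows that this branching creates no new subproblems.

**Lemma 8.** *Every component $C$ of $K-x_i$ or of $K^\circ$ is a single vertex or equals some $K_{i',j'}$ with $i'<i$.*

*Proof.* Suppose $C$ has an edge, and let $x_{i'}$ and $s_{j'}$ be its last row and column. Then $i'<i$ and $j'\le j$. By Lemma 7(b), $x_{i'}s_{j'}$ is an edge, so $C\subseteq K_{i',j'}$. The graph $K_{i',j'}$ is a connected subgraph of $H_{i,j}$ that meets $K$ and avoids $x_i$. Hence $K_{i',j'}\subseteq K-x_i$. If $C$ is a component of $K-x_i$, this proves $C=K_{i',j'}$.

Now let $C$ be a component of $K^\circ$, and suppose $C\ne K_{i',j'}$. Some vertex $v_0$ of $K_{i',j'}$ outside $C$ has a neighbour in $C$. This vertex must have been deleted from $K$. So $v_0$ is a column adjacent to $x_i$, and it is earlier than $s_{j'}$.

Take a shortest path $v_0v_1\cdots v_l=s_{j'}$ in the graph induced on $C\cup\{v_0\}$. Here $l\ge2$ is even. If $v_2$ were later than $v_0$, then $(\ast)$ applied to the edges $v_1v_0$, $x_iv_0$ and $v_1v_2$ would make $v_2$ adjacent to $x_i$. This contradicts $v_2\in K^\circ$. So $v_2$ is earlier than $v_0$. By Lemma 7(a), $s_{j'}=v_l$ is earlier than $v_0$, a contradiction. ∎

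Compute the lists $f_{K_{i,j}}$ in order of increasing $i$, using (5), (6) and Lemma 8. There are at most $NM$ lists. For each of them, graph search finds $K$ and the components of $K-x_i$ and $K^\circ$, with their last rows and columns, in $O(NM)$ operations.

Isolated columns can be ignored. If the other components have $N_1,N_2,\ldots\ge1$ rows, then combining them by (5) costs
$$O\Big(\sum_l(1+N_1+\dots+N_{l-1})(1+N_l)\Big)=O(N^2).$$
By Lemma 7(b), each component of $H_{N,M}$ that has an edge is some $K_{i,j}$. A final use of (5) therefore gives $f_{H_{N,M}}$, which is the required list. The total cost is $O(NM(NM+N^2))$.

By Lemma 6(b) and (c), all Feng–Rao distances follow explicitly from those with $m\le2c-1$ and $r\le g$. For these, take $R=g$ in (2). Then $N,M\le4c$, which gives the remaining two bounds. ∎

## 5. Proof of Theorem 3

**(a)** Let $m\ge c$. The $r$-subsets of $\Gamma'\cap[m+2a,\infty)$ are the sets $A+2a$, where $A$ is an $r$-subset of $[m,\infty)$. As in [FGH], the definition of $\Gamma'$ gives
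$$D_{\Gamma'}(A+2a)=\{0\}\cup(a+D(A))\cup(A+2a).$$
Hence
$$|D_{\Gamma'}(A+2a)|=1+|D(A)\cup(A+a)|\le|D(A)|+r+1,$$
which proves the upper bound.

For the lower bound, we claim that $A+a$ is disjoint from $D(A^*)$. Suppose that $x\in A$ and $x+a\in D(A^*)$. Then
$$x<x+a-\rho_{r-1}<\dots<x+a-\rho_0$$
are $r+1$ elements of $D(A)\cap[m,\max A^*]$. This contradicts the definition of $A^*$, and proves the claim. By (3),
$$|D(A)\cup(A+a)|\ge|D(A^*)|+r\ge\delta^r_\Gamma(m)+r.$$
The formula for $E_r$ follows by taking $m$ large, since $\Gamma'$ has genus $g+a-1$.

**(b)** Let $\Gamma$ be Arf. If $\rho_j+v\in\Gamma$ and $l\ge j$, then $\rho_l+v=\rho_l+(\rho_j+v)-\rho_j\in\Gamma$. Thus
$$\rho_j+v\in\Gamma\iff j\ge h(v).\tag{7}$$
From the definition of $h$, and by iterating (7), we obtain
$$e_{h(v)}\le v,\qquad h(e_j)\le j,\qquad h(lv)\le h(v)\quad(l\ge1).\tag{8}$$

Let $A=\{a_1<\dots<a_r\}\subseteq\Gamma$. The divisors of $a_i$ are the numbers $a_i-\rho_j$ with $\rho_j\in D(a_i)$. By (7), such a number divides $a_l$, for $l>i$, exactly when $j\ge h(a_l-a_i)$. Counting each divisor at the last element of $A$ that it divides, we get
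$$|D(A)|=|D(a_r)|+\sum_{i<r}\big|\{j<h_i(A):\rho_j\in D(a_i)\}\big|\le|D(a_r)|+w(A).\tag{9}$$

If $j<h_i(A)$, then $\rho_j<c$. So equality holds in (9) when $a_1\ge2c-1$. In that case (4) also gives $|D(a_r)|=a_r+1-2g$. Minimizing over $A$ proves the formula for $E_r$.

For $r=3$, write $v=y_3-y_1$ and $z=y_3-y_2$. Then
$$E_3=\min_{0<z<v}\big(v+h(z)+\min\{h(v),h(v-z)\}\big).$$
By (8), $\min_{0<z<v}h(z)=\lambda(v)$. The terms using $h(v)$ therefore have minimum $\min_{v\ge2}(v+h(v)+\lambda(v))$.

The terms using $h(v-z)$ are at least $2(z_0+h(z_0))$, where $z_0\ge1$ minimizes $z+h(z)$. This is at least $v+h(v)+\lambda(v)$ for $v=2z_0$, so these terms can be dropped. Finally, $v=2\rho_1$ gives the value $2\rho_1$, so larger $v$ are not needed. ∎

## 6. Proof of Theorem 4

Put $Q=q^n$, $\kappa=\lfloor n/2\rfloor$ and $s=r-1$. The explicit description of $\Gamma_n$ in [FGH, §7] reads
$$e_j=q^{n-1-2i}\ \text{ if }q^i\le j+1<q^{i+1},\ 0\le i<\kappa;\qquad e_j=1\ \text{ if }j+1\ge q^\kappa.$$
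Thus $\rho_{q^i-1}=Q-Q/q^i$ for $0\le i\le\kappa$. Also $c=\rho_{q^\kappa-1}$ and $c-g=q^\kappa-1<\sqrt Q$. It follows that
$$e_j\ge\frac{Q}{q(j+1)^2}\quad(j\ge0),\qquad c-\rho_{k-1}\le\frac{qQ}{k}\quad(k\ge1).\tag{10}$$

*An estimate for all sets.* Let $Y$ have $r\ge2$ elements and diameter $y$, and put $J=\min\{j:e_j\le y\}$. By (8) and (10),
$$h_i(Y)\ge J\ \text{ for all }i<r,\qquad y(J+1)^2\ge Q/q,\qquad y\ge s.\tag{11}$$

*An estimate for progressions.* Let $d\ge1$ be a power of $q$. We claim that $h(d)\le\sqrt{Q/d}$. Suppose $h(d)=j+1\ge1$. By (8), $e_j$ does not divide $d$. Since $e_j$ is a power of $q$, we have $1<qd\le e_j$. The description of the $e_j$ then gives $qd\le e_j<qQ/(j+1)^2$, which proves the claim.

Now let $Y$ be an arithmetic progression with $r$ terms and difference $d$. Suppose $y_i$ is followed by $l\ge1$ terms, and choose $p$ with $q^p\le l<q^{p+1}$. Then $h_i(Y)\le h(q^pd)\le\sqrt{qQ/(ld)}$. Summing over $1\le l\le s$ gives
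$$w(Y)\le2\sqrt{qQs/d}.\tag{12}$$

**(a)** By (11), every $r$-set $Y$ satisfies
$$y+w(Y)\ge y+sJ\ge\max\{y,s(J+1)\}\ge\big(ys^2(J+1)^2\big)^{1/3}\ge(Q/q)^{1/3}s^{2/3}.$$
Theorem 3(b) gives the lower bound.

For the upper bound, put $d_0=(qQ/s)^{1/3}\ge1$. Choose a power $d=\theta d_0\ge1$ of $q$ with $q^{-2/3}<\theta\le q^{1/3}$. By Theorem 3(b) and (12),
$$E_r\le sd+2\sqrt{qQs/d}=(\theta+2\theta^{-1/2})(qQ)^{1/3}s^{2/3}\le3q^{(n+2)/3}s^{2/3}.$$

**(b)** Put $B=Q^{1/3}r^{2/3}$. The constants in $\ll$ and $\gg$ depend only on $q$. By the definition of $k$,
$$\rho_{k-1}\le m-c<\rho_k.$$

*Lower bound.* Let $A=\{a_1<\dots<a_r\}\subseteq[m,\infty)$. Every $D(a_i)$ contains $\rho_0,\dots,\rho_{k-1}$, so $|D(A)|\ge\max(k,r)$. This settles the case $r=1$.

For $r\ge2$, let $y$ and $J$ be as in (11), with $Y=A$. By (9), $|D(A)|\ge|D(a_r)|+s\min(k,J)$. Adding $|D(A)|\ge s$ gives
$$2|D(A)|\ge|D(a_r)|+s\min(k,J+1).$$

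If $y\le2qQ/k$, then $(J+1)^2\ge k/(2q^2)$ by (11). Hence $|D(A)|\gg r\sqrt k$.

Suppose instead that $y>2qQ/k$. The set $D(a_r)$ contains $[c,a_r-c]$, so (10) gives
$$|D(a_r)|\ge y+m-2c+1>y-qQ/k>y/2.$$
Both $k$ and $J+1$ are at least $\sqrt{Q/(qy)}$. Therefore
$$2|D(A)|\ge\frac y2+s\sqrt{\frac Q{qy}}\ge\Big(\frac{s^2Q}{2q}\Big)^{1/3}\gg B.$$

*Upper bound when $B\le(4q)^{1/3}r\sqrt k$.* By part (a) and Lemma 6(c), $E_r\ll r+B$ for all $r$. Since $k\ge m-c+1-g$, we have $m+1-2g\le k+\sqrt Q$. The function $\delta^r$ is nondecreasing, so
$$\delta^r(m)\le\max(m,2c-1)+1-2g+E_r\ll k+\sqrt Q+r+B.$$
The case hypothesis gives $r\gg Q/k^{3/2}$, and hence $B\gg Q/k$. Thus $\sqrt Q\le k+Q/k\ll k+B$. It also gives $B\ll\min(r\sqrt k,B)$, which completes this case.

*Upper bound when $B>(4q)^{1/3}r\sqrt k$.* Put $y_0=\rho_{2k}-\rho_k$. By (10) and the case hypothesis,
$$y_0\ge\frac Q{4qk}>r.$$
Let $x=c-1+\rho_{2k}$, so that $x-m\ge y_0$. If $x$ were a sum of two elements of $\Gamma$ that are both at least $\rho_{2k}$, the Arf property would give $c-1\in\Gamma$. So in every decomposition of $x$ into two elements of $\Gamma$, one summand is among $\rho_0,\dots,\rho_{2k-1}$. Hence $|D(x)|\le4k$, which settles the case $r=1$.

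For $r\ge2$, choose a power $d\ge1$ of $q$ with $sd\le y_0<qsd$. The progression $x-sd,\dots,x-d,x$ lies in $[m,\infty)$. By (9) and (12),
$$\delta^r(m)\le4k+2qs\sqrt{Q/y_0}\le4k+4q^{3/2}r\sqrt k.$$
In this case $\min(r\sqrt k,B)=r\sqrt k$, so the proof is complete. ∎

## 7. Proof of Theorem 5

By Lemma 6(b), $E_r=g+r-1-\beta_r$. If $r>g$, then $\beta_r=0$. Otherwise $\beta_r$ is attained by an $r$-subset of $G$, which serves as a certificate. So the problem is in NP.

We reduce from the following NP-complete problem [GJ, GT24]: given a bipartite graph and an integer $r$, decide whether the graph contains the complete bipartite graph with $r$ vertices on each side.

Let the parts be $U=\{1,\dots,p\}$ and $V\neq\emptyset$. We may assume $2\le r\le p$. Let $\omega$ be the largest number of common neighbours of an $r$-subset of $U$. We must decide whether $\omega\ge r$.

*Construction.* Put $\sigma(i)=2pi^2+i$ and $L=2p^3+p$, so that $\sigma(U)\subseteq[1,L]$. For $i\ne j$, the difference $\sigma(i)-\sigma(j)$ determines $i-j$, by reduction modulo $2p$. It then determines $i+j$. So a set with at least two elements has at most one translate inside $\sigma(U)$.

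Let $T=L|V|$. Form a list $B_1,\dots,B_T$ that contains, for each $v\in V$, exactly $L$ copies of the image under $\sigma$ of the neighbourhood of $v$. Put
$$P=Tp+2L,\qquad\mu=(T+1)P,\qquad G=[1,\mu-1]\ \cup\ \bigcup_{l=1}^T(\mu+lP+B_l).$$
Since $[1,\mu-1]\subseteq G\subseteq[1,2\mu-1]$, the set $\Gamma=\mathbb N\setminus G$ is a numerical semigroup. It can be constructed in polynomial time. The set $G$ consists of $T+1$ pieces, and points in different pieces are more than $P-L$ apart.

*Correctness.* Let $A$ be an $r$-set of diameter $y\ge1$.

If $y>P-L$, the maximum of a translate of $A$ inside $G$ lies in $G\cap[P-L+1,\infty)$. Hence
$$b(A)\le\mu-1-(P-L)+Tp=\mu-1-L.$$

If $y\le P-L$, each translate of $A$ inside $G$ lies in a single piece. Hence
$$b(A)=\mu-1-y+L\,\omega(A).$$
Here $\omega(A)$ is the number of common neighbours of $U'$ if $A$ is a translate of $\sigma(U')$ for some $U'\subseteq U$, and $\omega(A)=0$ otherwise.

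Every set $\sigma(U')$ has diameter at most $L-1$. Therefore
$$\mu-L+L\omega\le\beta_r\le\mu-2+L\omega.$$
It follows that $\omega\ge r$ if and only if $\beta_r\ge\mu+L(r-1)$, that is, if and only if
$$E_r(\Gamma)\le g+r-1-\mu-L(r-1).$$

*Maximal embedding dimension.* Take $a=c+r>\rho_{r-1}$ and $\Gamma'=\{0\}\cup(a+\Gamma)$. The minimal generators of $\Gamma'$ form the set $(a+\Gamma)\setminus(2a+\Gamma)$, which has $a$ elements. So $\Gamma'$ has maximal embedding dimension. Its conductor is $2c+r$, and Theorem 3(a) gives $E_r(\Gamma')=E_r(\Gamma)+r-1$. This completes the reduction. ∎

## References

- **[BCM]** J. Brault-Baron, F. Capelli, S. Mengel, *Understanding model counting for β-acyclic CNF-formulas*, STACS 2015; arXiv:1405.6043.
- **[BLV]** M. Bras-Amorós, K. Lee, A. Vico-Oton, *New lower bounds on the generalized Hamming weights of AG codes*, IEEE Trans. Inform. Theory 60 (2014); arXiv:1706.09770.
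- **[Cap]** F. Capelli, *Understanding the complexity of #SAT using knowledge compilation*, arXiv:1701.01461.
- **[CFM]** A. Campillo, J. I. Farrán, C. Munuera, *On the parameters of algebraic-geometry codes related to Arf semigroups*, IEEE Trans. Inform. Theory 46 (2000), 2634–2638.
- **[CGLMS]** E. Camps-Moreno, O. Geil, H. H. López, G. L. Matthews, R. San-José, *A study of the $m$th relative Feng-Rao distances with a special emphasis on $C_{ab}$ curves*, arXiv:2610.26649.
- **[DFGL1]** M. Delgado, J. I. Farrán, P. A. García-Sánchez, D. Llena, *On the generalized Feng-Rao numbers of numerical semigroups generated by intervals*, Math. Comp. 82 (2013), 1813–1836.
- **[DFGL2]** M. Delgado, J. I. Farrán, P. A. García-Sánchez, D. Llena, *On the weight hierarchy of codes coming from semigroups with two generators*, arXiv:1306.2862.
- **[FG]** J. I. Farrán, P. A. García-Sánchez, *The second Feng-Rao number for codes coming from inductive semigroups*, arXiv:1505.01395.
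- **[FGH]** J. I. Farrán, P. A. García-Sánchez, B. A. Heredia, *On the second Feng-Rao distance of Algebraic Geometry codes related to Arf semigroups*, arXiv:1702.08225.
- **[FM]** J. I. Farrán, C. Munuera, *Goppa-like bounds for the generalized Feng-Rao distances*, Discrete Appl. Math. 128 (2003), 145–156.
- **[GJ]** M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
- **[GMMRL]** O. Geil, S. Martin, R. Matsumoto, D. Ruano, Y. Luo, *Relative generalized Hamming weights of one-point algebraic geometric codes*, arXiv:1403.7985.
- **[HKS]** A. J. Hoffman, A. W. J. Kolen, M. Sakarovitch, *Totally-balanced and greedy matrices*, SIAM J. Algebraic Discrete Methods 6 (1985), 721–730.
- **[HM]** M. Heinrich, H. Müller, *Counting independent sets in strongly orderable graphs*, arXiv:2101.01997.
- **[HP]** P. Heijnen, R. Pellikaan, *Generalized Hamming weights of $q$-ary Reed–Muller codes*, IEEE Trans. Inform. Theory 44 (1998), 181–196.
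- **[PST]** R. Pellikaan, H. Stichtenoth, F. Torres, *Weierstrass semigroups in an asymptotically good tower of function fields*, Finite Fields Appl. 4 (1998), 381–392.
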